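\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\mand}{\mathcal{M}_{d,p}}

\begin{document}

\title[The Radius of the $p$-adic Mandelbrot Set]
{A Short Proof of Anderson's Theorem on the Radius of the $p$-adic Mandelbrot Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a monic polynomial of degree $d$ over $\CC_p$ fixes $0$ and has bounded critical orbits. Anderson found the sharp bound for the absolute values of its critical points when $\frac12d\le p<d$. We give a short proof of her theorem that uses only the ultrametric inequality, Vieta's formulas and the pigeonhole principle. By repeating the pigeonhole step, we also obtain the sharp bound for every $d\le p^2$.
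\end{abstract}

\subjclass[2020]{Primary 11S82; Secondary 37P05}
\keywords{$p$-adic Mandelbrot set, post-critically bounded polynomial, critical value}

\maketitle

\section{Introduction}

The classical Mandelbrot set records the complex quadratic polynomials whose critical point does not escape to infinity. The same condition can be imposed in any degree $d\ge2$, and over $\CC_p$ in place of $\CC$. For $p\ge d$ the resulting set is a polydisk. For smaller primes it can be larger and can have an intricate boundary; see \cite{And, AST, BCY} for cubic polynomials with $p=2$.

Following Anderson \cite{And}, write $\mand$ for the set of monic polynomials $f\in\CC_p[z]$ of degree $d$ that fix $0$ and are \emph{post-critically bounded}, meaning that every critical point has bounded forward orbit. The size of this set is measured by
\[
  r(d,p)=\sup_{f\in\mand}\ \max_{f'(c)=0}\{-v_p(c)\}.
\]
Thus $p^{r(d,p)}$ is the best bound for $|c|$ that holds at all critical points of all $f\in\mand$.

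One has $r(d,p)=0$ if $p>d$ or if $d$ is a power of $p$; see Epstein \cite{Eps} and \cite[Section~4]{And}. Our purpose is to give a short proof of the main theorem of \cite{And}.

\begin{thm}[Anderson]\label{main}
If $\frac12d<p<d$, then
\[
  r(d,p)=\frac{p}{d-1}.
\]
If $d=2p$, then $r(d,p)=0$.
\end{thm}

The difficult part is the upper bound for $\frac12d<p<d$. The proof in \cite{And} combines Newton polygons, mapping degrees on disks and binomial expansions of a critical value. It divides into cases according to the number of largest critical points and the way they cluster, and $d=p+1$ needs an additional argument. Here we choose a coordinate in which one critical value is dominated by a single monomial, and the bound is read off from that monomial.

\begin{rem}
The closest earlier argument is that of Anderson, Manes and Tobin \cite[proof of Theorem~1]{AMT}. They show that post-critically finite polynomials of degree $qp^k$ with $q<p$ have potential good reduction at $p$, by finding a disk with at least as many critical points as fixed points and translating it to the origin. Their proof needs only bounded critical orbits, so it covers $d=2p$, but it gives no bound when $\frac12d<p<d$. Lemma~\ref{center} below is their counting idea, with roots in place of fixed points. What we add is the estimate of Lemma~\ref{coeff}, made at the largest critical point \emph{inside} the chosen disk. It yields both upper bounds in Theorem~\ref{main}. The examples in Proposition~\ref{lower} are Anderson's.
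\end{rem}

Section 2 fixes notation, and Section 3 contains three lemmas valid for all $d$ and $p$. Section 4 treats degrees for which the radius is zero, among them $d=2p$, and Section 5 finishes the proof of Theorem~\ref{main}. No outside results are used. Section 6, which is not needed for Theorem~\ref{main}, carries the method further and completes the determination of $r(d,p)$ for $d\le p^2$.

\section{Notation and Tools}

We write $v=v_p$ and $|z|=p^{-v(z)}$, so that $|p|=1/p$, and we put
\[
  D(a,s)=\{z\in\CC_p:|z-a|<s\},\qquad
  \bar D(a,s)=\{z\in\CC_p:|z-a|\le s\}.
\]
The disks $D(a,1)$ with $|a|\le1$ are the \emph{residue classes}; they partition $\bar D(0,1)$. Roots and critical points are always counted with multiplicity. For $f\in\mand$ we set
\[
  \rho=\rho(f)=\max\bigl(\{1\}\cup\{|z|:f(z)=0\}\bigr).
\]

Let $g(z)=\sum b_iz^i$ be monic of degree $d$, with roots $z_1,\dots,z_d$ and critical points $c_1,\dots,c_{d-1}$. For $1\le i\le d$, Vieta's formulas for the monic polynomials $g$ and $g'/d$ read
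\begin{equation}\label{vieta}
  b_i=\pm\sigma_{d-i}(z_1,\dots,z_d),\qquad
  \frac{i}{d}\,b_i=\pm\sigma_{d-i}(c_1,\dots,c_{d-1}),
\end{equation}
where $\sigma_j$ is the $j$th elementary symmetric function.

\section{Preliminary Lemmas}

Dynamics enters the upper bounds only through the usual escape estimate.

\begin{lem}\label{escape}
If $f\in\mand$ and $f'(c)=0$, then $|c|\le\rho$ and $|f(c)|\le\rho$.
\end{lem}

\begin{proof}
If $|z|>\rho$, then every linear factor of $f(z)$ has absolute value $|z|$, so $|f(z)|=|z|^d>\rho$. By induction $|f^n(z)|=|z|^{d^n}\to\infty$. The orbits of $c$ and $f(c)$ are bounded, so neither is such a point $z$.
\end{proof}

It therefore suffices to bound $\rho$. Since we shall not iterate again, we may change coordinates in the source and the target independently.

\begin{lem}\label{center}
Let $f\in\mand$ with $\rho>1$. There are a monic polynomial $g$ of degree $d$ with $g(0)=0$ and an integer $m$ with $1\le m<d$ such that:
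\begin{enumerate}
\item[(a)] all roots and critical points of $g$ lie in $\bar D(0,1)$, and $|g(c)|\le\rho^{1-d}$ at every critical point $c$;
\item[(b)] $D(0,1)$ contains exactly $m$ roots and at least $m$ critical points of $g$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a root $\lambda$ of $f$ with $|\lambda|=\rho$, and let $h(z)=\lambda^{-d}f(\lambda z)$. Then $h$ is monic, and it satisfies (a) by Lemma~\ref{escape}. If $h'(c)=0$, the product of the distances from $c$ to the roots of $h$ is $|h(c)|<1$. So every critical point lies in the residue class of a root.

The roots occupy at least two residue classes, because $h(0)=h(1)=0$. If each of these classes held fewer critical points than roots, then $h$ would have at most $d-2$ critical points, whereas it has $d-1$. Hence some class $D(a,1)$ with $h(a)=0$ holds exactly $m$ roots and at least $m$ critical points, where $1\le m<d$. Take $g(z)=h(z+a)$.
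\end{proof}

\begin{lem}\label{coeff}
Let $g(z)=\sum_{i=1}^d b_iz^i$ and $m$ be as in Lemma~\ref{center}. Among the critical points of $g$ in $D(0,1)$, let $c$ have the largest absolute value. Then $|b_i|\le1$ for all $i$, $|b_m|=1$, and
\begin{equation}\label{key}
  \left|\frac{i}{d}\,b_i\right|\le|c|^{m+1-i}\qquad(1\le i\le m).
\end{equation}
In particular,
\begin{equation}\label{keym}
  |m/d|\le|c|<1.
\end{equation}
\end{lem}

\begin{proof}
The first formula in \eqref{vieta} gives $|b_i|\le1$. It also gives $|b_m|=1$, since exactly one term of $\sigma_{d-m}(z_1,\dots,z_d)$ has absolute value $1$: the product of the $d-m$ roots outside $D(0,1)$.

Each term of $\sigma_{d-i}(c_1,\dots,c_{d-1})$ omits just $i-1$ critical points, so at least $m+1-i$ of its factors lie in $D(0,1)$. These factors have absolute value at most $|c|$, and the others at most $1$. The second formula in \eqref{vieta} now gives \eqref{key}, and \eqref{keym} is the case $i=m$.
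\end{proof}

\section{A First Application: Radius Zero}

In some degrees no integer $m$ can satisfy \eqref{keym}. This recovers the known cases $p>d$, $d=p^k$ and $d=2p$ together with those of \cite{AMT}.

\begin{prop}\label{zero}
If $d=qp^k\ge2$ with $1\le q\le p$ and $k\ge0$, then $r(d,p)=0$.
\end{prop}

\begin{proof}
Let $f\in\mand$. If $\rho>1$, then \eqref{keym} gives $p^{k+1}\mid m$, which is impossible because $1\le m<d\le p^{k+1}$. So $\rho=1$, and Lemma~\ref{escape} shows that $r(d,p)\le0$. Equality is attained by $(z+1)^d-1$, whose only critical point is the fixed point $-1$.
\end{proof}

\section{The Radius for Primes $\frac12d\le p<d$}

We begin with the lower bound. The construction is that of \cite[Proposition~5.1]{And}, with the exponent left free.

\begin{prop}\label{lower}
If $1\le n<d$ and $v(n)>v(d)$, then
\[
  r(d,p)\ge\frac{n\,v(n/d)}{d-1}.
\]
\end{prop}

\begin{proof}
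Let
\[
  f(z)=z^{d-n}(z-\alpha)^n,\qquad\text{where}\quad
  \alpha^{d-1}=\frac{d^d}{(d-n)^{d-n}(-n)^n}.
\]
The critical points of $f$ are among $0$, $\alpha$ and $\beta=(d-n)\alpha/d$, and $\alpha$ is one of them because $n\ge p\ge2$. By the choice of $\alpha$, the map $f$ sends $\beta\mapsto\alpha\mapsto0\mapsto0$, so $f\in\mand$. Finally $v(d-n)=v(d)$, so $-(d-1)v(\alpha)=n\,v(n/d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $d=2p$ is Proposition~\ref{zero} with $q=2$ and $k=1$. Let $p<d<2p$, so that $|d|=1$. Proposition~\ref{lower} with $n=p$ gives $r(d,p)\ge p/(d-1)$.

For the reverse inequality it suffices, by Lemma~\ref{escape}, to show that $\rho\le p^{p/(d-1)}$ for every $f\in\mand$. We may assume $\rho>1$ and take $g$, $m$ and $c$ as in Lemma~\ref{coeff}. By \eqref{keym}, $m$ is a multiple of $p$. Since $m<2p$, this means that $m=p$, and \eqref{keym} becomes
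\[
  1/p\le|c|<1.
\]
In the sum $g(c)=\sum_{i=1}^d b_ic^i$, the term with $i=p$ has absolute value $|c|^p$. Every other term has absolute value at most $|c|^{p+1}$. For $i<p$ this follows from \eqref{key}, as $|i/d|=1$, and for $i>p$ it follows from $|b_i|\le1$. Hence, by Lemma~\ref{center}(a),
\[
  \rho^{1-d}\ge|g(c)|=|c|^p\ge p^{-p},
\]
that is, $\rho\le p^{p/(d-1)}$.
\end{proof}

\section{The Radius for Some Smaller Primes}

When $d>2p$, several terms of $g(c)$ may have the same size and cancel. We can avoid this by repeating the count of Lemma~\ref{center} in smaller disks. Comparisons of zeros and critical points along nested disks are also used by Benedetto, Ingram, Jones and Levy \cite{BIJL} in their study of attracting cycles. The next result says that the lower bound of \cite[Proposition~5.1]{And} is sharp in a wider range; we do not know of an earlier proof. Together with Proposition~\ref{zero}, it gives $r(d,p)$ for all $d\le p^2$.

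\begin{prop}\label{further}
Let $d=qp^k$ with $k\ge0$, $p\nmid q$ and $p<q<p^2$. Let $M=p^{k+1}\lfloor q/p\rfloor$ be the largest multiple of $p^{k+1}$ below $d$. Then
\[
  r(d,p)=\frac{M}{d-1}.
\]
\end{prop}

\begin{proof}
The lower bound is Proposition~\ref{lower} with $n=M$. For the upper bound, let $f\in\mand$ have $\rho>1$, and take $g$ and $m$ from Lemma~\ref{center}. By \eqref{keym} we have $p^{k+1}\mid m$, so $m\le M$. It is enough to find a critical point $\gamma$ of $g$ with $|g(\gamma)|\ge p^{-m}$, since then $\rho^{d-1}\le p^M$.

Call a disk \emph{crowded} if it contains a root of $g$ and has at least as many critical points as roots. Consider the pairs $(a,t)$ such that $a\in D(0,1)$ is a root, $0\le t<1$, and $\bar D(a,s)$ is crowded for all $s\in[t,1)$. By Lemma~\ref{center}(b), $(0,t)$ is such a pair for $t$ near $1$. There are finitely many roots, and the counts in $\bar D(a,s)$ are right-continuous step functions of $s$, so we can choose a pair with $t$ least. Then $t>0$, because $g'$ vanishes to lower order than $g$ at $a$. After replacing $g(z)$ by $g(z+a)$, which preserves the conclusions of Lemma~\ref{center}, we may assume $a=0$.

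If $b\in\bar D(0,t)$ is a root, then $D(b,t)$ is not crowded. Otherwise, since $\bar D(b,s)=\bar D(0,s)$ for $s\ge t$, we could have chosen $(b,t')$ with $t'$ slightly less than $t$. These open disks are pairwise equal or disjoint, and they contain all the roots in the crowded disk $\bar D(0,t)$. They must therefore miss some critical point $\gamma\in\bar D(0,t)$. This point is at distance at least $t$ from every root, and at distance $1$ from the $d-m$ roots outside $D(0,1)$. Thus $|g(\gamma)|\ge t^m$.

It remains to show that $t\ge1/p$. Number the roots $z_i$ and the critical points $c_i$ in order of increasing absolute value; note that $|z_d|=1$. For $1\le i<d$ we have $|c_i|\le\max\{t,|z_i|\}$. Indeed, call the right side $s$. If $s=1$ the claim is clear, and otherwise $\bar D(0,s)$ is crowded and contains at least $i$ roots. Now let $n$ be the number of roots in $\bar D(0,t)$, so that $1\le n<d$ and $|z_n|\le t<|z_{n+1}|$. Then $z_{n+1}\cdots z_d$ is the unique largest term of $\sigma_{d-n}(z_1,\dots,z_d)$, and \eqref{vieta} gives
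\[
  |n/d|\,|z_{n+1}\cdots z_d|=\left|\frac nd\,b_n\right|
  \le|c_n\cdots c_{d-1}|\le t\,|z_{n+1}\cdots z_{d-1}|.
\]
Hence $t\ge|n/d|$. Since $n<p^{k+2}$ and $v(d)=k$, we have $|n/d|\ge1/p$.
\end{proof}

\end{document}
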